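# A short proof of Katz's theorem on the sizes of sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katz axiomatized the first-order theory CS of finite power sets with comparison of size, classified its completions, and deduced that it is decidable but not finitely axiomatizable. We give a short proof that uses no outside result except compactness. We also show that his proof of a further claim, on "outpacing" models over $\mathcal P(\mathbb N)$, is incorrect, and we determine exactly when his construction works.

## 1. The theorem

The language has the Boolean symbols $\emptyset,I,\cup,\cap,-,\subsetneq,\mathrm{Atom}$ and the size predicates $<$ and $\approx$. We call the elements of a model *sets*. There are also three defined predicates:

- $x>y$ means $y<x$;
- $\mathrm{Unit}(x)$ means $\mathrm{Atom}(x)$;
- $\mathrm{Sum}(x,y,z)$ means that $z$ is the disjoint union of some $x'\approx x$ and $y'\approx y$.

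For $n\ge1$, let $P_n$ be the power set of an $n$-element set, with sizes compared by cardinality. CS is the set of sentences true in every $P_n$.

The theory BASIC consists of the axioms for atomic Boolean algebras, the definitions above, and the following.

- **(O)** $x\not<x$. One of $x<y$, $x\approx y$, $y<x$ holds. Also, $x\approx y$ iff $\forall z\,[(z<x\leftrightarrow z<y)\wedge(x<z\leftrightarrow y<z)]$.
- **(S)** If $x\subsetneq y$, then $x<y$.
- **(R)** If $x<y$, then $x\approx x'$ for some $x'\subsetneq y$.
- **(U)** If $x\approx x'$, $y\approx y'$ and $x\cap y=x'\cap y'=\emptyset$, then $x\cup y\approx x'\cup y'$.

The theory CA adds, for each $n\ge 1$:

- **(D$_n$)** There is an atom, and every set is the disjoint union of $n$ sets of equal size and fewer than $n$ atoms.

These are Katz's axioms [K]. The displayed list 3.2.6 in the arXiv text omits (R) and misprints (U), but he states both in Chapter 2 and uses them as part of BASIC, for example in 3.2.29. He writes (D$_n$) using Sum. By Lemma 1 below, both versions say that every size has the form $nq+r$ with $q$ a size and $0\le r<n$.

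Let $\mathrm{MOD}_{n,r}$ say that $I$ is the disjoint union of $n$ sets of equal size and $r$ atoms. A *remainder function* assigns to each $n\ge1$ an integer $f(n)$ with $0\le f(n)<n$. It is *congruous* if $\gcd(i,j)$ divides $f(i)-f(j)$ for all $i,j$. Put
$$T_f=\mathrm{CA}\cup\{\text{there are at least $n$ atoms},\ \mathrm{MOD}_{n,f(n)}: n\ge1\}.$$

Here is the main theorem of [K]. Its proof occupies Chapters 3–5, and its parts are collected in §5.3.

**Theorem (Katz).**

(a) CA axiomatizes CS.

(b) The completions of CS are exactly the theories of the $P_n$ and the theories $T_f$ with $f$ congruous. There are $2^{\aleph_0}$ of them.

(c) CS is decidable. For congruous $f$, the theory $T_f$ is decidable iff $f$ is computable.

(d) CS is not finitely axiomatizable.

## 2. Previous work and what is new

The only proof of the whole theorem that I know is Katz's. It has three stages.

1. He defines a wrap-around addition on sizes and verifies the group laws by a long case analysis (§4.3).
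2. He imports the model completeness of $\mathbb Z$-groups, carries it through three interpretations, and lifts it from sizes to sets (§§4.2–5.1).
3. For each $f$ he constructs a prime model of $T_f$, using an infinite tree of partitions (§5.2). He then applies the prime model test.

Decidability alone has a simpler known proof. Counting the cells of a Venn diagram reduces it to Presburger arithmetic [P]. This method goes back to Feferman and Vaught [FV]; see also Kuncak and Rinard [KR] and van Benthem and Icard [BI]. It concerns actual sets, whose cardinalities are already numbers. To get (a) and (b) this way, one must first put the sizes in an *arbitrary* model of CA into an ordered group. One could do so by verifying the MV-algebra axioms and citing Chang's representation theorem [C], and then cite Presburger's theorem. That leaves the work inside two cited theorems.

The proof below cites neither. It makes two simplifications.

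- **Sizes act as translations.** The group operation is composition of maps, so it is associative for free. Commutativity follows from the fact that any two sizes are comparable. The whole computation is a three-row table.
- **One identity is used twice.** Identity (2) below eliminates quantifiers. It then gives, for any sentence and any model of CA, an explicit $P_n$ that agrees with the model on that sentence. Parts (a)–(c) follow together, with no model completeness, prime models or Chinese remainder theorem.

The ingredients have classical sources. The chain $\mathbb Z\times[0,u)$ is the one underlying Chang's group, and Katz stacks copies in a similar way. Using permutations to avoid checking associativity is van der Waerden's trick [vdW]. Eliminating quantifiers with integer-part terms is due to Skolem [S], and Lemma 3 is the cell-counting step mentioned above. What is new is the resulting proof of the Theorem (§§3–5) and the correction to Katz's Chapter 6 (§6).

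## 3. Sizes are translations

A *measure* on a structure $M$ is a map $x\mapsto|x|$ into a linearly ordered abelian group $G$ with least positive element $1$, such that:

- **(M1)** $x<y$ iff $|x|<|y|$, and $x\approx y$ iff $|x|=|y|$.
- **(M2)** $|x\cup y|=|x|+|y|$ for disjoint $x,y$, and $|x|>0$ for $x\ne\emptyset$.
- **(M3)** The sizes of the subsets of $y$ are exactly the elements of $[0,|y|]$.
- **(M4)** The sizes generate $G$.

By (M2) and (M3), the atoms are exactly the sets of size $1$. We identify $\mathbb Z$ with the multiples of $1$. On $P_n$, cardinality is a measure with $G=\mathbb Z$.

**Lemma 1.** *Every model $M$ of BASIC that has an atom has a measure.*

*Proof.* **Order.** By (O), $\approx$ is an equivalence relation respected by $<$. If $x<y<z$, two uses of (R) give $x'\subsetneq y'\subsetneq z$ with $y'\approx y$ and $x'\approx x$. Hence $x<z$ by (S). So $E=M/{\approx}$ is linearly ordered.

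Write $|x|$ for the class of $x$, and put $0=|\emptyset|$ and $u=|I|$. Then $0<u$ and $E=[0,u]$. Property (M3) holds in $E$ by (R) and (S).

**Partial addition.** For disjoint $x,y$, put $|x|+|y|=|x\cup y|$. By (U), this is a well-defined commutative partial operation. We claim:

$$\text{if $s+t$ is defined, then } r\mapsto s+r \text{ is an order isomorphism } [0,t]\to[s,s+t].\tag{1}$$

Take disjoint $x,y$ of sizes $s,t$. Any sizes $r_1<r_2\le t$ are represented by nested subsets of $y$. So the map is defined, and it is strictly increasing by (S). In particular, addition is cancellative. Now let $s\le v\le s+t$. A set of size $v$ has a subset of size $s$, so $v=s+r$ for some $r$. If $r>t$, monotonicity gives $v>s+t$. Thus $r\le t$, which proves (1).

Suppose $(s+t)+r$ is defined. Take disjoint $w,z$ of sizes $s+t$ and $r$, and take $x\subseteq w$ of size $s$. By cancellation, $|w-x|=t$. So $s,t,r$ have pairwise disjoint representatives, and their sum may be reordered and rebracketed freely.

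**Translations.** Order $T=\mathbb Z\times[0,u)$ lexicographically. For $s\in E$, let $s'$ be the unique size with $s+s'=u$. Define $\tau_s:T\to T$ by
$$\tau_s(j,r)=(j,s+r)\quad(r<s'),\qquad \tau_s(j,s'+r)=(j+1,r)\quad(r<s).$$
By (1), $\tau_s$ maps $\{j\}\times[0,s')$ increasingly onto $\{j\}\times[s,u)$. It maps $\{j\}\times[s',u)$ increasingly onto $\{j+1\}\times[0,s)$. So it is an order automorphism of $T$.

Suppose $s+t$ is defined, and put $p=(s+t)'$. Then $u=p+t+s$, so $s'=p+t$ and $t'=p+s$. Every point of $T$ occurs in one row of this table.

| point | apply $\tau_s$ | then apply $\tau_t$ |
|---|---|---|
| $(j,r)$, $r<p$ | $(j,s+r)$ | $(j,s+t+r)$ |
| $(j,p+r)$, $r<t$ | $(j,p+s+r)$ | $(j+1,r)$ |
| $(j,p+t+r)$, $r<s$ | $(j+1,r)$ | $(j+1,t+r)$ |

In each row, the last entry is the image of the first under $\tau_{s+t}$. By symmetry,
$$\tau_t\tau_s=\tau_{s+t}=\tau_s\tau_t .$$

**The group.** Any two sizes have the form $s$ and $s+t$, and $\tau_s$ commutes with $\tau_{s+t}=\tau_s\tau_t$. So the maps $\tau_s$ generate an abelian group $G$.

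Let $o=(0,0)$. Since $\tau_u^{\,j}\tau_r(o)=(j,r)$, the group acts transitively on $T$. As it is abelian, $g\mapsto g(o)$ is a bijection $G\to T$. Use this bijection to order $G$. The order is invariant under the group operation, because $G$ consists of order automorphisms.

Now $s\mapsto\tau_s$ is an order isomorphism from $E$ onto the interval $[\mathrm{id},\tau_u]$ of $G$, and it preserves all defined sums. This gives (M1)–(M4). By (M3), the size of an atom is the least positive element. ∎

Suppose $M\models\mathrm{CA}$ and write $G$ additively. By (D$_n$), every size is congruent to an integer modulo $nG$. By (M4), so is every $g\in G$. Thus
$$g=nq+r\quad\text{for some }q\in G\text{ and }r\in\{0,\dots,n-1\}.$$
An ordered abelian group with a least positive element and this property for all $n\ge1$ is called a *$\mathbb Z$-group*. Since $z>q$ implies $z\ge q+1$, we have
$$nz\le g\iff z\le q.$$
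Hence $q$ and $r$ are unique. We write $q=\lfloor g/n\rfloor$ and $r=g\bmod n$.

## 4. Reduction to a finite model

A *term* is built from variables and integers using $+$, $-$ and the operations $\lfloor\cdot/n\rfloor$. A *condition* is a Boolean combination of inequalities $t\ge0$, where $t$ is a term.

For every term $t(x,\bar y)$, one can compute integers $m\ge1$ and $k$ such that, in every $\mathbb Z$-group,
$$t(x+mz,\bar y)=t(x,\bar y)+kz.\tag{2}$$
To see this, note that if $(m,k)$ works, then so does $(cm,ck)$ for every integer $c\ge 1$. So finitely many terms can always share one $m$. Now use induction on $t$. Variables, integers, sums and differences are immediate. If $(m,k)$ works for $t$, then $(nm,k)$ works for $\lfloor t/n\rfloor$.

**Lemma 2.** *Given a condition $\theta(x,\bar y)$, one can compute a condition equivalent to $\exists x\,\theta$ in all $\mathbb Z$-groups.*

*Proof.* The negation of $t\ge0$ is $-t-1\ge0$. By disjunctive normal form, we may therefore assume that $\theta$ is a conjunction of inequalities $t_i\ge0$. Choose a common $m$ in (2). Every $x$ equals $r+mz$ for some $r\in\{0,\dots,m-1\}$. So it suffices to treat, for each such $r$, the system
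$$k_iz+b_i\ge0,\qquad\text{where } b_i=t_i(r,\bar y).$$
The $i$th inequality says $z\ge-\lfloor b_i/k_i\rfloor$ if $k_i>0$. It says $z\le\lfloor b_i/(-k_i)\rfloor$ if $k_i<0$, and $b_i\ge0$ if $k_i=0$. The system is solvable iff the inequalities of the last kind hold and each lower bound is at most each upper bound. This is a condition on $\bar y$. ∎

The *cells* of sets $x_1,\dots,x_n$ are the $2^n$ regions, possibly empty, of their Venn diagram. For $n=0$, the only cell is $I$.

**Lemma 3.** *Given a formula $\varphi(\bar x)$, one can compute a condition on the sizes of the cells of $\bar x$ that is equivalent to $\varphi(\bar x)$ in every model of CA, under any measure.*

*Proof.* Use induction on $\varphi$. Every Boolean combination of $\bar x$ is a union of cells, so its size is a sum of cell sizes. This handles atomic formulas: $a\subseteq b$ means $|a-b|=0$, $\mathrm{Atom}(a)$ means $|a|=1$, and $<,\approx$ compare sizes. Connectives are immediate.

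Suppose $\psi(\bar x,y)$ is equivalent to $\theta\big((|c\cap y|,|c-y|)_c\big)$, where $c$ ranges over the cells of $\bar x$. By (M3), we can choose in each cell $c$ a subset of any size $z_c\in[0,|c|]$, and let $y$ be the union of these subsets. So $\exists y\,\psi$ is equivalent to
$$\exists (z_c)_c\ \Big[\bigwedge_c 0\le z_c\le|c|\ \wedge\ \theta\big((z_c,|c|-z_c)_c\big)\Big].$$
Remove these quantifiers one at a time by Lemma 2. ∎

**Lemma 4.** *Given a sentence $\varphi$, one can compute positive integers $m,L$ with the following property. If $M\models\mathrm{CA}$ and $|I|=mq+r$ with $0\le r<m$, then*
$$M\models\varphi\iff P_{m\min(q,L)+r}\models\varphi .$$

*Proof.* By Lemma 3, $\varphi$ is equivalent to a condition $\theta(|I|)$, built from inequalities $t_i\ge0$ in one variable. Choose a common $m$ in (2), so that
$$t_i(mq+r)=t_i(r)+k_iq .$$
Let $L$ exceed the absolute values of all the integers $t_i(r)$ with $0\le r<m$.

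If $q\ge L$, then $t_i(r)+k_iq$ has the same sign as $t_i(r)+k_iL$. If $q<L$, then $q$ is one of the integers $0,\dots,L-1$. In both cases $n=m\min(q,L)+r$ is a positive integer, and $\theta(|I|)$ is equivalent to $\theta(n)$. Terms take the same values on integers in $G$ as in $\mathbb Z$. So, by Lemma 3 applied to $P_n$, the condition $\theta(n)$ holds iff $P_n\models\varphi$. ∎

## 5. Proof of the Theorem

**(a)** Every $P_n$ satisfies CA. By Lemma 4, a sentence true in every $P_n$ is true in every model of CA.

**(b)** Let $M\models\mathrm{CA}$ and $u=|I|$. By (M3), a set of integer size $n$ is a disjoint union of $n$ atoms. So if $u$ is an integer $n$, then $M\cong P_n$. Otherwise $u$ exceeds every integer, and $M\models T_f$ for $f(n)=u\bmod n$. This $f$ is congruous, since $f(i)\equiv f(d)\pmod d$ whenever $d\mid i$.

Conversely, let $f$ be congruous and put
$$n_k=k!+f(k!)\qquad(k\ge1).\tag{3}$$
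Then $n_k\ge k$, and $n_k\equiv f(i)\pmod i$ for all $i\le k$. So every finite part of $T_f$ holds in some $P_{n_k}$, and $T_f$ is consistent by compactness. In any model $M$ of $T_f$, the size $u$ exceeds every integer, and Lemma 4 reads
$$M\models\varphi\iff P_{mL+f(m)}\models\varphi.\tag{4}$$
The right side does not depend on $M$, so $T_f$ is complete.

To count the completions, take $A\subseteq\{1,2,\dots\}$ and put $f_A(n)=\big(\sum_{j\in A,\,j<n}j!\big)\bmod n$. This function is congruous, because $d\mid j!$ for $j\ge d$. If $j$ is the least number at which $A$ and $B$ differ, then $f_A$ and $f_B$ differ at $(j+1)!$. Since remainders are unique, we obtain $2^{\aleph_0}$ distinct completions.

**(c)** By Lemma 4, $\varphi\in\mathrm{CS}$ iff $\varphi$ holds in the finitely many $P_n$ with $n<m(L+1)$. If $f$ is computable, (4) decides $T_f$. Conversely, a decision procedure for $T_f$ finds $f(n)$ by testing the sentences $\mathrm{MOD}_{n,r}$.

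**(d)** Fix a prime $p$, and let $\mathbb Z_{(p)}$ be the group of rationals with denominator prime to $p$. Order $G=\mathbb Z_{(p)}\times\mathbb Z$ lexicographically. Its least positive element is $\mathbf 1=(0,1)$. Put $u=(1,0)$.

Let $M$ be the Boolean algebra of finite unions of intervals $[s,t)\subseteq[0,u)$ of $G$. It is atomic, with atoms $[s,s+\mathbf 1)=\{s\}$. Compare sets by total length. Length is additive and is positive on nonempty sets. The initial portions of a set realize every smaller length. So $M\models\mathrm{BASIC}$.

If $p\nmid n$, then
$$(a,k)=n\,(a/n,\lfloor k/n\rfloor)+(k\bmod n)\mathbf 1,$$
so (D$_n$) holds. But (D$_p$) fails for $I$, because $1/p\notin\mathbb Z_{(p)}$.

By (a) and compactness, a finite axiomatization of CS would follow from finitely many axioms of CA. It would therefore hold in this model for large $p$, although (D$_p$) belongs to CS. This is a contradiction. ∎

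## 6. A correction to Katz's claim on outpacing models

This section is not needed for the Theorem.

For $x\subseteq\mathbb N$, let $x(n)$ be the number of elements of $x$ below $n$. An *outpacing model* is a model of BASIC on the Boolean algebra $\mathcal P(\mathbb N)$ in which $x<y$ whenever $x(n)<y(n)$ for all large $n$. For a nonprincipal ultrafilter $\mathcal U$, define a structure $A_{\mathcal U}$ on $\mathcal P(\mathbb N)$ by
$$x<y\iff\{n:x(n)<y(n)\}\in\mathcal U,$$
and define $\approx$ likewise. (Counting elements up to and including $n$, as Katz does, only shifts $\mathcal U$ by one.)

Katz asserts that every $A_{\mathcal U}$ satisfies CA [K, 6.2.5]. He deduces that every infinite completion of CS has an outpacing model [K, 6.2.12]. The first assertion is false. In his proof of (R), elements added at a later stage can spoil the equalities arranged at earlier stages.

The missing hypothesis comes from work of Di Nasso [D] and of Blass, Di Nasso and Forti [BDF] on the analogous subset property for densities and numerosities. Part (ii) below adapts their characterization. A nonprincipal $\mathcal U$ is *quasi-selective* if every $g:\mathbb N\to\mathbb N$ with $g(n)\le n$ is nondecreasing on a set in $\mathcal U$. We use these facts from [BDF, §1]:

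- It is equivalent to require this of every $g:\mathbb N\to\mathbb N$ with $|g(n+1)-g(n)|\le1$ for all $n$.
- Selective ultrafilters, which exist under the continuum hypothesis, are quasi-selective.
- Quasi-selective ultrafilters are P-points.

**Proposition.**

(i) Some $A_{\mathcal U}$ fails (R).

(ii) $A_{\mathcal U}\models\mathrm{CS}$ iff $\mathcal U$ is quasi-selective.

(iii) If a quasi-selective ultrafilter exists, then every infinite completion of CS has an outpacing model.

*Proof.* The counting functions give an additive map into the ordered group $\mathbb Z^{\mathbb N}/\mathcal U$ that is positive on nonempty sets. So (O), (S), (U) and the outpacing condition always hold.

So does (D$_n$). Deal the elements of $x$, in increasing order, cyclically into $n$ piles. On a set in $\mathcal U$, the remainder $x(k)\bmod n$ has a constant value $r$. Removing one element from each of the first $r$ piles makes all the piles equal in size.

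It remains to examine (R). We claim that *for $x<y$, a witness to (R) exists iff $y(n)-x(n)$ is nondecreasing on a set in $\mathcal U$.*

If $x'$ is a witness, this difference agrees on a set in $\mathcal U$ with the counting function of $y-x'$, which is nondecreasing. Conversely, suppose the difference is positive and nondecreasing on $K\in\mathcal U$. Cut $\mathbb N$ into intervals just before each point of $K$. In each interval, $y$ has at least as many elements as $x$. Select from $y$ exactly as many as $x$ has there. The resulting $x'\subsetneq y$ satisfies $x'(n)=x(n)$ on $K$. This proves the claim.

(i) For $j\ge0$, let $J_j=[3\cdot2^j,4\cdot2^j)$. Put $x=\bigcup_jJ_j$ and $y=\bigcup_j[2\cdot2^j,3\cdot2^j)$. On $J_j$ we have $y(n)-x(n)=4\cdot2^j-n$, which is positive and strictly decreasing. So a set on which the difference is nondecreasing meets each $J_j$ at most once. Finitely many such sets cannot cover $x$. Hence some ultrafilter $\mathcal U$ contains $x$ and no such set, and in particular no singleton. In $A_{\mathcal U}$ we have $x<y$, and (R) fails.

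(ii) If $\mathcal U$ is quasi-selective and $x<y$, apply the definition to $g(n)=\max(y(n)-x(n),0)$. The claim gives (R), and part (a) of the Theorem gives CS.

Conversely, assume (R) and let $|g(n+1)-g(n)|\le 1$ for all $n$. Let $y$ and $x$ be the sets of $n$ at which $g(n+1)-g(n)$ equals $1$ and $-1$, respectively. Then $y(n)-x(n)=g(n)-g(0)$. If $x<y$, the claim shows that $g$ is nondecreasing on a set in $\mathcal U$. Otherwise $g\le g(0)$ on a set in $\mathcal U$, so $g$ is constant on a set in $\mathcal U$.

(iii) Let $\mathcal U$ be quasi-selective and $f$ congruous. With $n_k$ as in (3), let $h(n)$ be the largest $n_k\le n$, and put $h(0)=0$. Then $h$ is nondecreasing and finite-to-one, so $\mathcal V=\{X:h^{-1}[X]\in\mathcal U\}$ is a nonprincipal ultrafilter.

If $g(n)\le n$ for all $n$, then $g\circ h$ is nondecreasing on some $K\in\mathcal U$. Hence $g$ is nondecreasing on $h[K]\in\mathcal V$. So $\mathcal V$ is quasi-selective. For each $i$, it contains $\{n_k:k\ge i\}$, on which the counting function of $\mathbb N$ is congruent to $f(i)$ modulo $i$. By (ii) and the dealing argument, $A_{\mathcal V}\models T_f$. ∎

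Shelah showed that, if ZFC is consistent, it is consistent with there being no P-points [W]. By (ii), Katz's construction therefore cannot prove his statement 6.2.12 in ZFC. Part (iii) proves it under exactly the hypothesis that this construction needs. I do not know whether a different construction proves it in ZFC. The Theorem of §1 needs no extra hypothesis.
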